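\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{conjecture}[equation]{Conjecture}
\newtheorem{priorResults}{Theorem}
\renewcommand{\thepriorResults}{\Alph{priorResults}}
\numberwithin{equation}{section}
\DeclareMathOperator{\osc}{osc}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\E}{\mathbb E}

\title[Endpoint sparse bounds and the $A_2$ problem]
{Endpoint Sparse Bounds and the $A_2$ Problem \\ for Oscillatory Singular Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T_Pf(x)=\int e^{iP(x,y)}K(x-y)f(y)\,dy$, with $K$ a Calder\'on--Zygmund kernel and $P$ a real polynomial. We prove a $(1,1)$ sparse bound for $T_P$ up to the single error term $r'\avg{M_rf,|g|}$. The factor $r'$ is optimal, and the pure $(1,1)$ bound is false. We obtain the sharp $A_p$ exponent for $p>\frac{3+\sqrt5}2$ and in the dual range. At $p=2$ the linear bound fails: the norm can be as large as $[w]_{A_2}\sqrt{\log [w]_{A_2}}$.
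\end{abstract}

\maketitle

\section{Introduction}

Multiplying a Calder\'on--Zygmund kernel by a polynomial phase preserves its $L^p$ and weak $L^1$ bounds. We ask whether it also preserves the finer estimates that come from sparse domination. The sparse bound with $L^1$ averages survives only after a maximal function is added. The sharp $A_p$ bounds survive for $p$ away from $2$, and the $A_2$ theorem does not. The results come first, and related work is discussed afterwards.

A collection $\mathcal S$ of cubes in $\mathbb R^n$ is \emph{sparse} if its members $Q$ contain pairwise disjoint sets of measure at least $c|Q|$, for a small dimensional constant $c$. Put $\avg f_{Q,r}^r=|Q|^{-1}\int_Q|f|^r$ and $\avg f_Q=\avg f_{Q,1}$, and define
\[
M_rf(x)=\sup_{Q\ni x}\avg f_{Q,r},\qquad
\Lambda_{r,s}(f,g)=\sup_{\mathcal S\text{ sparse}}\ \sum_{Q\in\mathcal S}\avg f_{Q,r}\avg g_{Q,s}|Q| .
\]
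We write $M=M_1$ and $r'=r/(r-1)$. Test functions $f,g$ are bounded and compactly supported. The characteristic of a weight is $[w]_{A_p}=\sup_Q\avg w_Q\avg{w^{1-p'}}_Q^{p-1}$.

Throughout, $Tf=\mathrm{p.v.}\,K*f$ is bounded on $L^2(\mathbb R^n)$, and $|\nabla^tK(y)|\lesssim|y|^{-n-t}$ for $t=0,1$. Its maximal truncation is $T_*$. We need the sparse bound of \cite{Lacey} in the local form given by Lerner's argument, see the proofs of Theorems 3.1 and 4.2 in \cite{Lerner}.

\begin{priorResults}\label{t:A}
For each cube $J$ and each $f$ there is a sparse collection $\mathcal S$ of subcubes of $J$ such that
$T_*(f\one_{3J})\lesssim\sum_{Q\in\mathcal S}\avg f_{3Q}\one_Q$ a.e.\ on $J$.
\end{priorResults}

It follows that $\avg{T_*f,|g|}\lesssim\Lambda_{1,1}(f,g)$. This in turn gives Hyt\"onen's theorem \cite{H}, that the norm of $T$ on $L^p(w)$ is at most $C[w]_{A_p}^{\max\{1,\frac1{p-1}\}}$.

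For a real polynomial $P(x,y)$ of degree at most $d$, let
\[
T_Pf(x)=\mathrm{p.v.}\int e^{iP(x,y)}K(x-y)f(y)\,dy,
\]
with maximal truncation $T_{P,*}$. We say that $P$ \emph{splits} if it is a function of $x$ plus a function of $y$. In that case $T_P$ is just a modulation of $T$. A phase $P(x-y)$ of degree at least two never splits.

For phases $P(x-y)$, Lacey and Spencer \cite{LS} dominated $T_P$ by $\Lambda_{r,r}$ for $r>1$, and found the $A_p$ exponent $1+\frac1p$ for $p>2$. They conjectured a bound by $\Lambda_{1,r}$, which Krause and Lacey \cite{KL} proved.

\begin{priorResults}\label{t:B}
For $1<r<2$ we have $\avg{T_{P,*}f,|g|}\lesssim r'\Lambda_{1,r}(f,g)$. For $1<p<\infty$, the norm of $T_{P,*}$ on $L^p(w)$ is at most $C[w]_{A_p}^{1+\max\{1,\frac1{p-1}\}}$.
\end{priorResults}

Our first result removes both the exponent $r$ and the factor $r'$ from the sparse form.

\begin{theorem}\label{t:main}
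For $1<r\le2$,
\[
\avg{T_{P,*}f,|g|}\lesssim\Lambda_{1,1}(f,g)+r'\min\bigl\{\avg{M_rf,|g|},\ \avg{|f|,M_rg}\bigr\}.
\]
The implied constant depends only on $T$, $n$ and $d$.
\end{theorem}

Since $\avg{|f|,M_rg}\lesssim\Lambda_{1,r}(f,g)$, this contains the sparse bound of Theorem~\ref{t:B}. One would like to delete the error term. In fact it cannot even be made smaller.

\begin{theorem}\label{t:sharp}
Let $K\not\equiv0$ be real and homogeneous of degree $-n$, and suppose that $P$ does not split. If $1<r\le\frac32$, $\alpha,\beta\ge0$, and
\[
|\avg{T_Pf,g}|\le\alpha\Lambda_{r,r}(f,g)+\beta\avg{M_rf,|g|}\qquad\text{for all }f,g,
\]
then $(1+\alpha)(1+\alpha+\beta)\ge c\,r'$, where $c=c(K,P)>0$.
\end{theorem}

Taking $\alpha$ bounded shows that the factor $r'$ in Theorem~\ref{t:main} is optimal. Taking $\beta=0$ and $r\to1$ shows that $T_P$ has no $(1,1)$ sparse bound, and hence no pointwise one. So for these operators an $(r,s)$ sparse bound holds exactly when $(r,s)\ne(1,1)$.

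The error term is often harmless for weighted inequalities.

\begin{theorem}\label{t:wtd}
For $2\le p<\infty$,
\[
\|T_{P,*}:L^p(w)\to L^p(w)\|\lesssim[w]_{A_p}+[w]_{A_p}^{\frac1p+\frac1{p-1}}\log^2(2[w]_{A_p}).
\]
Consequently, if $p>\frac{3+\sqrt5}2$ or $1<p<\frac{1+\sqrt5}2$, then
\begin{equation}\label{e:Ap}
\|T_P:L^p(w)\to L^p(w)\|\lesssim[w]_{A_p}^{\max\{1,\frac1{p-1}\}} .
\end{equation}
The implied constants depend only on $T$, $n$, $d$ and $p$.
\end{theorem}

The exponent in \eqref{e:Ap} is already best possible for the Hilbert transform \cite{B}. By extrapolation, \eqref{e:Ap} would hold for every $p$ if it held for $p=2$. That case is false.

\begin{theorem}\label{t:A2}
Let $K$ and $P$ be as in Theorem~\ref{t:sharp}. For every large $t$ there is a weight with $[w]_{A_2}\le t$ and
\[
\|T_P:L^2(w)\to L^2(w)\|\ge c(K,P)\,t\sqrt{\log t}.
\]
\end{theorem}

For instance, the $A_2$ theorem fails for convolution with $e^{iy^2}/y$ on the line.

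Some gaps remain. We do not determine the $A_2$ growth, which lies between $t\sqrt{\log t}$ and $t^{3/2}\log^2t$. The best constant in the $(1,r)$ sparse bound lies between $\sqrt{r'}$ and $r'$. We expect the lower bounds to be the truth.

\begin{conjecture}
We have $|\avg{T_Pf,g}|\lesssim\sqrt{r'}\,\Lambda_{1,r}(f,g)$. The estimate \eqref{e:Ap} holds for all $p\neq2$, and holds for $p=2$ with an extra factor $\sqrt{\log(2[w]_{A_2})}$.
\end{conjecture}

\bigskip
We now describe the background. The $L^p$ theory of $T_P$ is due to Ricci and Stein \cite{RS}, and the weak $L^1$ bound to Chanillo and Christ \cite{CC}. Sparse bounds with rough kernels appear in \cite{CSS}, and Chen and Lu \cite{CL} recently extended Theorem~\ref{t:B} to that setting, again with the factor $r'$ on the sparse form. That factor also appears for rough homogeneous singular integrals \cite{CCDO}. We say nothing about the $A_2$ problem for those operators.

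The proof of Theorem~\ref{t:main} follows the $TT^*$ scheme of \cite{CC,KL}. There, decay is measured by the number of scales between a cube and a Calder\'on--Zygmund stopping cube, and the count restarts at each stopping cube. We count only the scales at which the function is spread out, and never restart. This is why the loss falls on a maximal function.

The counterexamples belong to the tradition of Kolmogorov's divergent Fourier series, in which lattice points are perturbed so as to prescribe phases. A single block of our construction controls $m$ scales at the cost of $m^2$ binary digits. It is a randomized form of the device of Gabdullin \cite{G}, who sharpened Konyagin's example \cite{K} to match Bochkarev's result for Walsh series \cite{Bo}. Similar hashing gives the probabilistic rank bounds of \cite{AW}. What we add is the transfer to an arbitrary polynomial phase, and the reuse of the same digits by blocks of different lengths. The reuse produces the factor $\sqrt{\log t}$. The shape of our tree is suggested by \cite{RT}. The gap between $\sqrt{r'}$ and $r'$ parallels the open gap between $\sqrt{\log m}$ and $\log m$ for the growth of the $m$th partial sum of a Fourier series, see \cite{G}.

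\section{Proof of Theorem~\ref{t:main}}\label{s:main}

By Theorem~\ref{t:A} we may assume that $P$ does not split. Put $\epsilon=\frac1{2d}$ and $\delta=\frac\epsilon6$. Write $\ell Q$ for the side length of $Q$, and $\osc_Qq=\sup_Qq-\inf_Qq$. A nonzero real polynomial $q$ of degree at most $2d$ satisfies \cite[Props.~2.1, 2.2]{SW}
\begin{gather}
\Bigl|\int_Qe^{iq}\phi\Bigr|\lesssim(1+\osc_Qq)^{-\epsilon}|Q|\sup_Q\bigl(|\phi|+\ell Q\,|\nabla\phi|\bigr),\label{e:vdc}\\
|\{x\in Q:|q(x)|\le t\sup\nolimits_Q|q|\}|\lesssim t^\epsilon|Q|.\label{e:level}
\end{gather}
We freely use the equivalence of norms on polynomials of bounded degree, for instance in the form $\ell Q\sup_Q|\nabla q|\lesssim\osc_Qq$.

The oscillation of the phase on a cube is measured by
\[
\|P\|_Q=\sup_{x,x'\in Q}\osc_Q\bigl(P(x,\cdot)-P(x',\cdot)\bigr).
\]
This is symmetric in the two variables of $P$, and is a norm on polynomials modulo those that split. So for every $z\in Q$ it is comparable to
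$\sum_{\mu,\mu'\ne0}|\partial_x^\mu\partial_y^{\mu'}P(z,z)|(\ell Q)^{|\mu|+|\mu'|}$. Hence, if $R$ meets $Q$ and $\ell R\le\ell Q$,
\begin{equation}\label{e:growth}
(\ell R/\ell Q)^d\|P\|_Q\lesssim\|P\|_R\lesssim(\ell R/\ell Q)^2\|P\|_Q .
\end{equation}

Let $L=L(n,d)$ be a large power of $4$. For $\tau\in\{0,1,2\}^n$, the cubes $L^k(m+\tau/3+[0,1)^n)$, with $k\in\mathbb Z$ and $m\in\mathbb Z^n$, form a grid in which each cube has $L^n$ children. By \eqref{e:growth}, both $\|P\|_Q$ and $\|P\|_Q/\ell Q$ at least double on passing from a child to its parent.

The middle thirds of the cubes of side $L^k$, taken from all the grids, tile $\mathbb R^n$. Choose a smooth partition of unity $\{\psi_Q\}$ indexed by these cubes, with $\psi_Q$ supported in $\frac12Q$. Decompose $K=\sum K_k$ smoothly, with $K_k$ supported where $L^k\lesssim|y|\le L^k/4$. For $\ell Q=L^k$ define
\[
T_Qf(x)=\int e^{iP(x,y)}K_Q(x,y)f(y)\,dy,\qquad K_Q(x,y)=\psi_Q(x)K_k(x-y).
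\]
Then $K_Q$ is supported in $Q\times Q$, and $|K_Q|+\ell Q\,|\nabla K_Q|\lesssim|Q|^{-1}$.

In a given grid, let $\mathcal D_+$ be the cubes with $\|P\|_Q>1$. Let $\mathcal J_\lambda$ be the maximal cubes with $\|P\|_J\le\lambda$; they partition $\mathbb R^n$. If $x\in J\in\mathcal J_1$, $y\in3J$ and $c_J$ is the center of $J$, then
\[
P(x,y)=P(c_J,y)+P(x,x)-P(c_J,x)+O(|x-y|/\ell J).
\]
So the region $|x-y|\le\ell J$ contributes at most
$CT_*(e^{iP(c_J,\cdot)}f\one_{3J})(x)+CMf(x)$ to $T_{P,*}f(x)$. By \eqref{e:growth}, with boundedly many exceptions, a cube $Q\ni x$ from any grid has $\|P\|_Q>1$ exactly when $\ell Q>\ell J$. Now apply Theorem~\ref{t:A} on each $J$, together with the standard bound $\avg{Mf,|g|}\lesssim\Lambda_{1,1}(f,g)$. We get
\begin{equation}\label{e:reduce}
\avg{T_{P,*}f,|g|}\lesssim\Lambda_{1,1}(f,g)+\sum_{\text{grids}}\avg{T_+f,|g|},
\quad T_+f=\sup_s\Bigl|\sum_{\substack{Q\in\mathcal D_+\\ \ell Q\ge s}}T_Qf\Bigr|.
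\end{equation}
Fix one grid from now on. We discard the cubes above some large size, on which no estimate will depend, so that all sums are finite.

Let $h$ be either $|f|$ or $|g|$, and write $h(E)=\int_Eh$. Call $Q\in\mathcal D_+$ \emph{flat} if $h(U)\le\frac12h(Q)$ for every union $U$ of children of $Q$ with $|U|\le|Q|/100$. For flat $Q$ and $a\geq1$, put
\[
E_{Q,a}=\{x\in Q:\ x\text{ lies in exactly $a$ flat cubes }R\subset Q\}.
\]
For fixed $Q$ these sets partition $Q$. \emph{For fixed $a$ they are pairwise disjoint.} The main estimate is the following.

\begin{lemma}\label{l:L2}
Fix $a\geq1$. If $\mathcal Q$ is a collection of flat cubes and $|h_Q|\le h\one_{E_{Q,a}}$, then
\[
\Bigl\|\sum_{Q\in\mathcal Q}T_Q^*h_Q\Bigr\|_2^2\lesssim2^{-3\delta a}\sum_{Q\in\mathcal Q}\avg h_Q\,h(E_{Q,a}).
\]
The same holds with $T_Q$ in place of $T_Q^*$.
\end{lemma}

It depends on the fact that the points which resonate with a given phase form a porous set.

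\begin{lemma}\label{l:porous}
Let $q$ be a real polynomial of degree at most $d$, let $\lambda>0$, and put
\[
Z=\bigcup_{J\in\mathcal J_\lambda}\{x\in J:\osc_J(q-P(x,\cdot))\le L^{-d-1}\lambda\}.
\]
If $\|P\|_Q>\lambda$, the children of $Q$ that meet $Z$ have total measure at most $|Q|/100$.
\end{lemma}

\begin{proof}
In this proof constants do not depend on $L$. The cube $Q$ is a finite union of cubes of $\mathcal J_\lambda$. Let $J_0$ be a smallest one, and define the polynomial
\[
\Phi(x)=\sum_{\mu\ne0}(\ell J_0)^{2|\mu|}\Bigl(\partial_y^\mu\bigl(q(y)-P(x,y)\bigr)\big|_{y=x}\Bigr)^2 .
\]
For $x\in J$ with $\ell J\ge\ell J_0$ we have $\Phi(x)^{1/2}\lesssim\osc_J(q-P(x,\cdot))$, and the two sides are comparable when $J=J_0$. Thus $\Phi^{1/2}\lesssim L^{-d-1}\lambda$ on $Z\cap Q$. On the other hand, the triangle inequality and \eqref{e:growth} give
\[
\sup\nolimits_Q\Phi^{1/2}\gtrsim\sup_{x\in J_0}\osc_{J_0}(q-P(x,\cdot))\ge\tfrac12\|P\|_{J_0}\gtrsim L^{-d}\lambda.
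\]
The oscillation of $\Phi$ on a child is $O(L^{-1}\sup_Q\Phi)$. Therefore $\Phi\lesssim L^{-1}\sup_Q\Phi$ on every child that meets $Z$. By \eqref{e:level} these children have measure $O(L^{-\epsilon}|Q|)$, and $L$ is large.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:L2}]
By symmetry it is enough to treat $T_Q^*$. Only nested pairs $R\subset Q$ contribute when the square is expanded. By \eqref{e:vdc}, the kernel of $T_QT_R^*$ at $(x,x')$ is at most a constant times
\[
|Q|^{-1}\bigl(1+\osc_R(P(x,\cdot)-P(x',\cdot))\bigr)^{-\epsilon}.
\]
So it suffices to show, for flat $Q$ and $x\in Q$, that
\begin{equation}\label{e:row}
\sum_{R\subset Q\text{ flat}}\int_{E_{R,a}}\bigl(1+\osc_R(P(x,\cdot)-P(x',\cdot))\bigr)^{-\epsilon}h(x')\,dx'\lesssim2^{-\epsilon a/2}h(Q).
\end{equation}
For $a\le2$ this follows from the disjointness of the sets $E_{R,a}$. For $a>2$, let $Z$ be the set in Lemma~\ref{l:porous} with $q=P(x,\cdot)$ and $\lambda=2^{a/2}$. Call a flat cube \emph{large} if $\|P\|_R>\lambda$. Because $\|P\|_R$ doubles at each step, a point $x'\in E_{R,a}$ lies in at least $a/2-1$ large cubes inside $R$. In particular $R$ is large. If $x'\notin Z$, the oscillation in \eqref{e:row} therefore exceeds $L^{-d-1}\lambda$. By disjointness, such points contribute $O(2^{-\epsilon a/2}h(Q))$.

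It remains to check that, for any cube $Q$, the points of $Z\cap Q$ lying in at least $b$ large subcubes of $Q$ have $h$-measure at most $2^{-b}h(Q)$. Consider the maximal large subcubes $R$. By flatness and Lemma~\ref{l:porous}, the children of $R$ that meet $Z$ carry at most $\frac12h(R)$. Induction on $b$, applied in each of these children, gives the claim. Take $b=\lceil a/2-1\rceil$.
\end{proof}

We now deduce the theorem. Starting from the maximal cubes of $\mathcal D_+$, select stopping cubes $F$ whenever the average of $|f|$ or of $|g|$ exceeds four times its value on the previous stopping cube. The stopping cubes are sparse. Let $\mathcal C(F)$ be the cubes of $\mathcal D_+$ whose minimal stopping ancestor is $F$.

\smallskip\noindent\emph{Cubes that are not flat.}
The sum of $|R|\avg h_R^{1/2}$ over the children $R$ of $Q$ is at most $|Q|\avg h_Q^{1/2}$. If $Q$ is not flat, apply Cauchy--Schwarz separately to an offending set $U$ and to its complement. This improves the bound by the factor $\frac1{10}+\frac1{\sqrt2}<\frac9{10}$. Telescoping, the sum of $|Q|\avg h_Q^{1/2}$ over the non-flat $Q\subset F$ is at most $10|F|\avg h_F^{1/2}$. The averages of $f$ and $g$ are controlled on $\mathcal C(F)$, so
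\begin{equation}\label{e:nonflat}
\sum_{Q\text{ not flat}}\avg{|T_Qf|,|g|}\lesssim\sum_F\avg f_F\avg g_F|F|\le\Lambda_{1,1}(f,g).
\end{equation}
In the rest of this section, all sums over $Q$ are over flat cubes.

\smallskip\noindent\emph{The bound with $M_rf$.}
Take $h=|g|$. We prove that, for every $A\ge0$,
\begin{equation}\label{e:tail}
\sum_{a>A}\sum_Q\int_{E_{Q,a}}|T_Qf|\,|g|\lesssim\Lambda_{1,1}(f,g)+r'2^{-\delta A/r'}\avg{M_rf,|g|}.
\end{equation}
The case $A=0$, with \eqref{e:reduce} and \eqref{e:nonflat}, is the first half of the theorem.

Fix $F$ and $a$. Write $f\one_F=f_0+f_1$, where $f_1$ is the part on which $|f|>2^{\delta a}\avg f_F$. Then $\|f_0\|_2\le2^{\delta a/2}\avg f_F|F|^{1/2}$. For suitable $h_Q$, Lemma~\ref{l:L2} gives
\[
\sum_{Q\in\mathcal C(F)}\int_{E_{Q,a}}|T_Qf_0|\,|g|
=\Bigl\langle f_0,\sum_{Q\in\mathcal C(F)}T_Q^*h_Q\Bigr\rangle
\lesssim2^{-\delta a}\avg f_F\avg g_F|F|.
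\]
The sum over $a$ and $F$ is $O(\Lambda_{1,1}(f,g))$. For $Q\in\mathcal C(F)$, the function $f_1$ vanishes outside a proportion $4\cdot2^{-\delta a}$ of $Q$. By H\"older's inequality,
\begin{equation}\label{e:high}
\|T_Qf_1\|_\infty\lesssim\avg{f_1}_Q\lesssim2^{-\delta a/r'}\inf_QM_rf .
\end{equation}
For fixed $a$ the sets $E_{Q,a}$ are disjoint, across all $F$. So these terms contribute $O(2^{-\delta a/r'}\avg{M_rf,|g|})$. Summing over $a>A$ proves \eqref{e:tail}.

\smallskip\noindent\emph{The bound with $M_rg$.}
Take $h=|f|$, and fix $F$ and $a$. For $Q\in\mathcal C(F)$ put $u_Q=T_Q(f\one_{E_{Q,a}})$, and let $V_{F,a}=\sup_s|\sum_{\ell Q\ge s}u_Q|$. We claim that
\begin{equation}\label{e:max}
\|V_{F,a}\|_2\lesssim2^{-\delta a}\avg f_F|F|^{1/2}.
\end{equation}
Normalize $\avg f_F=1$ and let $\theta_Q=h(E_{Q,a})/|Q|$, so that $|u_Q|\lesssim\theta_Q\one_Q$. By disjointness and the stopping rule, $\sum_{Q\subset R}\theta_Q|Q|\le4|R|$ for every grid cube $R$. The John--Nirenberg inequality then shows that $\Theta=\sum\theta_Q\one_Q$ satisfies $\int_F(1+\Theta)^3\lesssim|F|$.

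Put $\eta=2^{-\delta a}$. For integers $b\ge0$, let $\mathcal Q_b$ be the cubes with $b\eta\le\sum_{Q'\supset Q}\theta_{Q'}<(b+1)\eta$, and let $U_b=\sum_{Q\in\mathcal Q_b}u_Q$. At a given point, a partial sum consists of complete layers $U_b$ and an initial segment of one more layer. The terms of that segment after the first add up to $O(\eta)$. Hence
\[
V_{F,a}\lesssim\sum_b|U_b|+\Bigl(\sum_Q|u_Q|^2\Bigr)^{1/2}+\eta\one_F .
\]
By Lemma~\ref{l:L2}, the middle term has $L^2$ norm $O(\eta^{3/2}|F|^{1/2})$. By the same lemma and Cauchy--Schwarz,
\[
\Bigl(\sum_b\|U_b\|_2\Bigr)^2\lesssim\eta^{-1}\sum_b(1+b\eta)^2\,\eta^3\sum_{Q\in\mathcal Q_b}\theta_Q|Q|
\le\eta^2\int\Theta(1+\Theta)^2\lesssim\eta^2|F|.
\]
This proves \eqref{e:max}.

Now write $g\one_F=g_0+g_1$, cutting at height $2^{\delta a}\avg g_F$. By \eqref{e:max}, and by \eqref{e:high} applied to $g$,
\begin{align*}
\avg{V_{F,a},|g_0|}&\lesssim2^{-\delta a/2}\avg f_F\avg g_F|F|,\\
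\avg{V_{F,a},|g_1|}&\lesssim\sum_{Q\in\mathcal C(F)}h(E_{Q,a})\avg{g_1}_Q\lesssim2^{-\delta a/r'}\sum_{Q\in\mathcal C(F)}\int_{E_{Q,a}}|f|\,M_rg .
\end{align*}
The flat part of $T_+f$ is at most $\sum_{F,a}V_{F,a}$. Summing over $F$ and $a$ finishes the proof of Theorem~\ref{t:main}.

\section{Random Counterexamples}

We prove Theorems~\ref{t:sharp} and~\ref{t:A2}. Constants in this section may depend on $K$ and $P$. Since $K$ is homogeneous, both statements are unchanged when $P$ is replaced by a dilate $P(\kappa x,\kappa y)$. Write $e(t)=e^{2\pi it}$, and let $\|t\|$ be the distance from $t$ to $\mathbb Z$.

The first step is to find the Fourier matrix of $\mathbb Z/q\mathbb Z$ inside the phase, at a cost polynomial in $q$. We use simultaneous polynomial recurrence, see \cite[Cor.~1.2]{M}: given $k$ real polynomials of degree at most $d$ that vanish at $0$, and $0<\theta<\frac12$, there is a positive integer $l\le\theta^{-C(d,k)}$ at which all of them are within $\theta$ of an integer.

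\begin{lemma}\label{l:embed}
There is a $C$ such that the following holds for every integer $q\ge C$. There exist $\tau>0$ and, for integers $0\le u,v<q$, vectors $\xi_u,\zeta_v$ of length at most $1/q$ and unimodular numbers $a_u,b_v$, such that
\[
|e^{iP(\tau x,\tau y)}-a_ub_v\,e(uv/q)|\le1/q
\]
whenever $|x-m-\xi_u|,|y-m'-\zeta_v|\le q^{-C}$ for some $m,m'\in\mathbb Z^n$ with $|m|,|m'|\le q$.
\end{lemma}

\begin{proof}
Some mixed derivative $G=\partial_{x_i}\partial_{y_j}P$ is nonzero. Pick $z_0\in\mathbb R^{2n}$ at which its top homogeneous part does not vanish, and put $z=(x_*,y_*)=q^4z_0$. Then $|G(z)|\gtrsim1$, and $G(z')=G(z)(1+O(q^{-3}))$ for $|z'-z|\lesssim q$. Define $\eta>0$ by $\eta^2|G(z)|=2\pi/q$. Put $x_u=x_*+\eta ue_i$ and $y_v=y_*\pm\eta ve_j$, with the sign of $G(z)$. Integrating $G$ over a rectangle gives
\[
P(x_u,y_v)-P(x_u,y_0)-P(x_0,y_v)+P(x_0,y_0)=2\pi uv/q+O(q^{-2}).
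\]
The last three terms on the left determine $a_u$ and $b_v$.

Let $\tau=q^6l$, with $l$ a positive integer. The difference
\[
P(\tau m+x_u,\tau m'+y_v)-P(x_u,y_v)
\]
is a polynomial of degree at most $d$ in $(m,m',u,v)$. It has boundedly many coefficients, and each is a polynomial in $l$ that vanishes at $0$. By recurrence, some $l\le q^{O(1)}$ puts all of them within $q^{-d-2}$ of $2\pi\mathbb Z$. The difference is then within $O(q^{-2})$ of $2\pi\mathbb Z$ for all the integers in question. Set $\xi_u=x_u/\tau$ and $\zeta_v=y_v/\tau$. The gradient of $P(\tau x,\tau y)$ is at most $q^{O(1)}$ for $|x|,|y|\le2q$, which allows the perturbation by $q^{-C}$.
\end{proof}

Replacing $K$ by $-K$ if necessary, we may assume that $K$ is positive somewhere. Fix an odd integer $D\ge5$, and in this section let the children of a cube be its $D^n$ congruent subcubes. If $D$ is large, every cube $Q$ has two distinct children $Q^+$ and $Q^-$ with
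\begin{equation}\label{e:pos}
K(x-y)\gtrsim|Q|^{-1},\qquad x\in Q^+,\ y\in Q^-.
\end{equation}

The construction depends on positive integers $N$ and $m_1,\dots,m_\nu$, and on nonempty sets $W_1,\dots,W_\nu\subset\{1,\dots,N\}$, subject to
\begin{equation}\label{e:H}
\sum_{j=1}^\nu(m_j+1)\le N,\qquad
\sum_{j'\ge j}\frac{m_{j'}}{\#W_{j'}}\one_{W_{j'}}\le\frac1{20m_j}\quad(1\le j\le\nu).
\end{equation}

Grow a tree of cubes from the root $[-\frac12,\frac12)^n$, in $\nu$ successive \emph{blocks}. Block $j$ begins with $m_j$ generations in which each cube keeps all of its children. The cubes of these generations are the \emph{nodes} of block $j$. It ends with one generation $\mathcal R_j$ in which each cube keeps only its central child. For $R\in\mathcal R_j$, let $R'$ be a corner child of $R$, with center $y_R$. The cubes $R'$ are pairwise disjoint.

The central children of the cubes in $\mathcal R_\nu$ are the \emph{leaves}. Let $X$ be the set of their centers, and $\gamma$ the uniform probability measure on $X$. We record three facts.
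\begin{enumerate}
\item All the points $x\in X$ and $y_R$ lie in $D^{-N}\mathbb Z^n$.
\item Each cube $Q$ of block $j$ has $\gamma(Q)=D^{n(j-1)}|Q|$.
\item Each $R'$ is at distance at least $\ell R'$ from all the leaves.
\end{enumerate}

\begin{proposition}\label{p:key}
Assume \eqref{e:H}, and let $c_1,\dots,c_\nu>0$. There are a dilate $\tilde P$ of $P$, a radius $\rho\ge2^{-CN}$, balls $B_x$ and $B_R$ of radius $\rho$ lying within distance $D^{-N}/100$ of $x$ and $y_R$ respectively, and unimodular numbers $a_x,b_R$, with the following property. For all probability densities $g_x$ on $B_x$ and $f_R$ on $B_R$, the functions
\[
f=\sum_j\sum_{R\in\mathcal R_j}c_j|R|\,\overline{b_R}\,f_R,\qquad g=\sum_{x\in X}\gamma(\{x\})\,a_xg_x
\]
satisfy $|\avg{T_{\tilde P}f,g}|\gtrsim\sum_jc_jm_j$.
\end{proposition}

\begin{proof}
To each node $Q$ of block $j$ attach a uniform random element $k_Q\in W_j$ and a uniform random sign $s_Q$, all independent. For $x\in X$ and $R\in\mathcal R_j$ define
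\begin{gather*}
u(x)=\sum_{Q:\ x\in Q^+}s_Q2^{k_Q},\qquad
u_0(R)=\sum_{\substack{Q\text{ in blocks }<j\\R\subset Q^+}}s_Q2^{k_Q},\\
\theta(R)=\sum_{\substack{Q\text{ in block }j\\R\subset Q^-}}s_Q2^{-k_Q-2},\qquad
\chi(x,R)=e\bigl((u(x)-u_0(R))\,\theta(R)\bigr),
\end{gather*}
where all sums are over nodes. Say that $x$ and $R$ are \emph{linked} if $x\in Q^+$ and $R\subset Q^-$ for some node $Q$ of block $j$. There is at most one such node. We claim that
\begin{equation}\label{e:link}
\E\operatorname{Im}\chi(x,R)\ge\tfrac12\ \text{ for linked pairs},\qquad
\E\operatorname{Im}\chi(x,R)=0\ \text{ otherwise}.
\end{equation}

If the pair is not linked, the signs that occur in $\theta(R)$ occur in neither $u(x)$ nor $u_0(R)$. Reversing them conjugates $\chi(x,R)$, which proves the second assertion.

If the pair is linked, then $u_0(R)$ is exactly the part of $u(x)$ that comes from blocks before $j$. The linking node contributes $\frac14$ to the product, and so
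\[
(u(x)-u_0(R))\,\theta(R)=\tfrac14+\sum_{Q\ne\tilde Q}\pm2^{k_Q-k_{\tilde Q}-2}.
\]
Here $\tilde Q$ runs over at most $m_j$ nodes of block $j$, and $Q$ over at most $m_{j'}$ nodes of each block $j'\ge j$. Fix $\tilde Q$ and condition on $k_{\tilde Q}$. By \eqref{e:H}, each integer is taken as a value of $k_Q$ at most $1/(20m_j)$ times on average. Since $\sum_{k\in\mathbb Z}\|2^k\|=1$, we get
\[
\E\sum_{Q\ne\tilde Q}\|2^{k_Q-k_{\tilde Q}-2}\|\le m_j\cdot\frac1{20m_j}=\frac1{20},
\]
where the sum is over all the pairs above. Thus $\E\operatorname{Im}\chi\ge1-\frac{2\pi}{20}>\frac12$, and \eqref{e:link} is proved.

Consider the random sum
\[
\Sigma=\sum_j\sum_{R\in\mathcal R_j}\sum_{x\in X}c_j|R|\,\gamma(\{x\})K(x-y_R)\chi(x,R).
\]
If $Q$ is a node of block $j$, then $Q^-$ is tiled by cubes of $\mathcal R_j$. Each generation of nodes has total $\gamma$-measure one. So \eqref{e:pos} and \eqref{e:link} give
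\[
\E\operatorname{Im}\Sigma\gtrsim\sum_jc_j\sum_{Q\text{ node of block }j}\gamma(Q^+)\frac{|Q^-|}{|Q|}\gtrsim\sum_jc_jm_j .
\]
Fix an outcome with $|\Sigma|\gtrsim\sum c_jm_j$.

Apply Lemma~\ref{l:embed} with $q=2^{C_0N}$, where $C_0$ is a large integer. Put $\tilde P(x,y)=P(\tau D^Nx,\tau D^Ny)$ and $\rho=D^{-N}q^{-C}$. Center $B_x$ at $x+D^{-N}\xi_u$, where $u\equiv u(x)$ modulo $q$. Center $B_R$ at $y_R+D^{-N}\zeta_v$, where $v\equiv q\theta(R)$ modulo $q$. Absorbing the factor $e(u_0(R)\theta(R))$ into $b_R$, we have
\[
|e^{i\tilde P}-a_xb_R\,\chi(x,R)|\le1/q\qquad\text{on }B_x\times B_R.
\]
Since $|x-y_R|\ge D^{-N}$, it follows that
$\avg{T_{\tilde P}f,g}=\Sigma+O(q^{-1}D^{nN}\sum c_j)$. The error is negligible when $C_0$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
Take $\nu$ blocks of a common length $m$, with disjoint sets $W_j$ of size $20m^2$, and $N=20m^2\nu$. Then \eqref{e:H} holds. Suppose that $N\le r'$. Apply Proposition~\ref{p:key} with $c_j=1$ and uniform densities, so that $|\avg{T_{\tilde P}f,g}|\gtrsim m\nu$.

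Both functions are bounded by $2^{CN}$, so $\avg f_{Q,r}\lesssim\avg f_Q^{1/r}$ for every cube $Q$, and likewise for $g$. Let $Q$ meet the support of $g$. If $Q$ also meets $B_R$, then $R'\subset CQ$ by (3). As the cubes $R'$ are disjoint, $\avg f_Q\lesssim1$. In particular $\avg{M_rf,|g|}\lesssim1$.

Let $\bar g$ be the uniform probability density on the union of the leaves, which has height $D^{n\nu}$. A cube $Q$ meeting both supports has side length at least a constant times that of a leaf, so $\avg g_Q\lesssim\inf_QM\bar g$. Hence, for every cube $Q$ and every $z\in Q$,
\[
\avg f_{Q,r}\avg g_{Q,r}\lesssim
\begin{cases}1+M\bar g(z),&|z|\le2n,\\ |z|^{-2n/r},&|z|>2n.\end{cases}
\]
By sparseness, $\Lambda_{r,r}(f,g)$ is bounded by the integral of the right side. The $L\log L$ inequality for $M$ shows that this integral is $O(\nu)$.

We conclude that $m\nu\le C_1(\alpha\nu+\beta)$ whenever $20m^2\nu\le r'$. Choose $m=\lceil2C_1(1+\alpha)\rceil$. If $20m^2>r'$, then $(1+\alpha)^2\gtrsim r'$. Otherwise take $\nu=\lfloor r'/(20m^2)\rfloor$, and obtain $\beta\gtrsim m\nu\gtrsim r'/(1+\alpha)$.
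\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:A2}]
Let $N=40\cdot4^k$, with $k$ large. For $l=0,1,\dots,k$, in this order, take $4^{k-l}$ blocks of length $2^l$. Let their sets $W_j$ partition $\{1,\dots,N\}$ into pieces of size $40\cdot4^l$. Thus every digit is used once for each $l$. Condition \eqref{e:H} holds, because $\sum(m_j+1)\le4^{k+1}$ and
\[
\sum_{l'\ge l}\frac{2^{l'}}{40\cdot4^{l'}}\le\frac1{20\cdot2^l}.
\]
Moreover $\sum m_j^2=(k+1)4^k\simeq N\log N$. Apply Proposition~\ref{p:key} with $c_j=m_j$.

Let $\tilde x$ and $\tilde y_R$ be the centers of $B_x$ and $B_R$, and let $\tilde\gamma$ be the uniform probability measure on the points $\tilde x$. Put $w_0=(M\tilde\gamma)^{1-1/N}$. By the theorem of Coifman and Rochberg \cite{CR},
\[
\avg{w_0}_Q\lesssim N\inf\nolimits_Qw_0\qquad\text{for all cubes }Q.
\]
By (2) and (3), $M\tilde\gamma\simeq\gamma(R)/|R|\ge1$ on $R'$. Define
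\[
h(z)=\max\bigl\{1,\ N^{-1}(|z-\tilde y_R|/\ell R')^{-n+n/N}\bigr\},\qquad z\in R',
\]
and $h=1$ off the cubes $R'$. Then $\int_{R'}h\lesssim|R'|$. For large $N$, we have $h=1$ within distance $\ell R'/5$ of the boundary of $R'$. Our weight is $w=w_0/h$, and we write $\sigma=w^{-1}$.

We check that $[w]_{A_2}\lesssim N$. If $Q$ lies in some $R'$, then $w_0$ is comparable to a constant on $Q$. The power weight in the definition of $h$ has $A_1$ characteristic $O(N)$, so $\avg w_Q\avg\sigma_Q\lesssim\avg h_Q/\inf_Qh\lesssim N$. If $Q$ lies in no $R'$, then it can meet $R'\cap\{h>1\}$ only when $R'\subset CQ$. Therefore $\avg h_Q\lesssim1$, and
\[
\avg w_Q\avg\sigma_Q\le\frac{\avg{w_0}_Q\avg h_Q}{\inf_Qw_0}\lesssim N .
\]

Since $\rho\ge2^{-CN}$, we have $\int_{|z|<\rho}|z|^{-n+n/N}\,dz\simeq N$. On $B_x$ we have $h=1$ and $M\tilde\gamma(z)\gtrsim\gamma(\{x\})|z-\tilde x|^{-n}$. On $B_R$ we have $w_0\lesssim\gamma(R)/|R|$. It follows that
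\[
w(B_x)\gtrsim N\gamma(\{x\}),\qquad\sigma(B_R)\gtrsim|R|^2/\gamma(R).
\]
Choose $g_x=w\one_{B_x}/w(B_x)$ and $f_R=\sigma\one_{B_R}/\sigma(B_R)$. These are unbounded, but they are integrable and have separated supports, so the pairing is still given by the kernel. We find
\[
\|g\|_{L^2(\sigma)}^2=\sum_x\frac{\gamma(\{x\})^2}{w(B_x)}\lesssim\frac1N,\qquad
\|f\|_{L^2(w)}^2=\sum_j\sum_{R\in\mathcal R_j}\frac{m_j^2|R|^2}{\sigma(B_R)}\lesssim\sum_jm_j^2 .
\]
Since $|\avg{T_{\tilde P}f,g}|\gtrsim\sum m_j^2$, the norm of $T_{\tilde P}$ on $L^2(w)$ is at least a constant times $(N\sum m_j^2)^{1/2}\simeq N\sqrt{\log N}$. Finally, choose $k$ so that $N$ is comparable to a small multiple of $t$.
\end{proof}

\section{Weighted Inequalities}

We prove Theorem~\ref{t:wtd}, with the grid and the notation of \S\ref{s:main}. Write $[w]=[w]_{A_p}$, $\sigma=w^{1-p'}$ and $S=[\sigma]_{A_{p'}}=[w]^{\frac1{p-1}}$. Fix $r=1+c/S$, with $c=c(n,p)$ small. The following facts are known.
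\begin{enumerate}
\item $\Lambda_{1,1}(f,g)\lesssim[w]^{\max\{1,\frac1{p-1}\}}\|f\|_{L^p(w)}\|g\|_{L^{p'}(\sigma)}$, see \cite[\S4]{Lerner}.
\item $\avg\sigma_{Q,r}\le2\avg\sigma_Q$ for all cubes, and $[w]_{A_{p/r}}\lesssim[w]$, see \cite{HPR}.
\item $M_r$ has norm $O(S)$ on $L^p(w)$. Indeed, (2) and Buckley's theorem \cite{B} bound the norm by $C[w]^{\frac1{p-r}}$, and this is $O(S)$ by the choice of $r$.
\end{enumerate}
Inserting these in Theorem~\ref{t:main} already gives \eqref{e:Ap}, even for $T_{P,*}$, when $p\ge3$ or $p\le\frac32$. To go further we use the fact that different scales of $T_P$ see different frequencies of $f$.

From now on $p\ge2$. For $s$ a power of $L$, let $\E_s$ denote averaging over the grid cubes of side $s$, and put $\Delta_s=\E_{s/L}-\E_s$. The next lemma is a variant of the square function estimates of \cite{FKP}.

\begin{lemma}\label{l:square}
We have $\sum_s\int|\Delta_sf|^p(\E_s\sigma)^{1-p}\lesssim S\|f\|^p_{L^p(w)}$.
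\end{lemma}

\begin{proof}
Write $f=\phi\sigma$, so that $\|f\|_{L^p(w)}=\|\phi\|_{L^p(\sigma)}$. Put $\sigma_s=\E_s\sigma$ and $\phi_s=\E_sf/\sigma_s$. Then $\phi_s$ is a martingale with respect to $\sigma$, and
\[
\Delta_sf=(\phi_{s/L}-\phi_s)\sigma_{s/L}+\phi_s\Delta_s\sigma,\qquad\sigma_{s/L}\le L^n\sigma_s .
\]
The first term contributes at most $C\sum_s\|\phi_{s/L}-\phi_s\|^p_{L^p(\sigma)}\lesssim\|\phi\|_{L^p(\sigma)}^p$, by interpolation between $p=2$ and $p=\infty$. The second contributes at most $C\sum_s\int|\phi_s|^p|\Delta_s\sigma|^2/\sigma_s$. For a grid cube $Q$, the convexity of $t\log t$ and fact (2) give
\begin{align*}
\sum_{s\le\ell Q}\int_Q\frac{|\Delta_s\sigma|^2}{\sigma_s}
&\lesssim\sum_{s\le\ell Q}\int_Q\bigl(\sigma_{s/L}\log\sigma_{s/L}-\sigma_s\log\sigma_s\bigr)\\
&\le\int_Q\sigma\log\frac{\sigma}{\avg\sigma_Q}\lesssim S\sigma(Q).
\end{align*}
The Carleson embedding theorem in $L^p(\sigma)$ completes the proof.
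\end{proof}

\begin{lemma}\label{l:freq}
There is a collection $\mathcal B$ of grid cubes, with $\sum_{R\in\mathcal B,\,R\subset Q}|R|\lesssim|Q|$ for all grid cubes $Q$, that has the following property. For each $f$ and each small $\eta>0$ there are numbers $\tau_Q\ge0$, indexed by $Q\in\mathcal D_+\setminus\mathcal B$, such that
\[
\|T_Qf\|_\infty\lesssim\eta^\epsilon\avg f_Q+\tau_Q,\qquad
\sum_Q\tau_Q^p\,w(Q)\lesssim|\log\eta|^p\,[w]\,S\,\|f\|_{L^p(w)}^p .
\]
\end{lemma}

\begin{proof}
Let $\omega(x,y)=(\nabla_yP)(x,y)-(\nabla_yP)(y,y)$. It vanishes identically only when $P$ splits, so $\sup_{Q\times Q}|\omega|\simeq\lambda_Q:=\|P\|_Q/\ell Q$. Expand each component of $\omega$ as $\sum_\mu c_\mu(x)(y-x)^\mu$. Let $\mathcal B$ consist of the cubes on which one of the polynomials $c_\mu$ has $\inf|c_\mu|<\frac12\sup|c_\mu|$.

If $R$ is such a cube, $k$ generations below $Q$, then $\sup_R|c_\mu|\le2\osc_Rc_\mu\lesssim L^{-k}\sup_Q|c_\mu|$. By \eqref{e:level} these cubes have total measure $O(L^{-\epsilon k}|Q|)$, which gives the packing condition. For $Q\notin\mathcal B$, each $|c_\mu|$ is constant on $Q$ up to a factor of two, and so
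\begin{equation}\label{e:omega}
\sup_{y\in Q}|\omega(x,y)|\simeq\lambda_Q\qquad\text{for every }x\in Q.
\end{equation}

If $\|P\|_Q\le\eta^{-5}$, take $\tau_Q=\avg f_Q$. These cubes have overlap $O(|\log\eta|)$, and $\avg f_Q^pw(Q)\le[w]\int_Q|f|^pw$. Their contribution is therefore acceptable.

Suppose that $\|P\|_Q>\eta^{-5}$, and fix $x\in Q$. Choose powers of $L$ with
\[
s_1\simeq\eta/\lambda_Q,\qquad s_2\simeq\eta^{-2}/\lambda_Q,\qquad s_3\simeq\eta\,\ell Q .
\]
By \eqref{e:growth}, each $J\in\mathcal J_1$ inside $Q$ has $\ell J\gtrsim\ell Q\,\|P\|_Q^{-1/2}\ge\eta^{-5/2}/\lambda_Q$. In particular $s_2\le\ell J$. On each $J\in\mathcal J_1$ define $\tilde f=e^{iP(c_J,\cdot)}f$ and $\Psi=P(x,\cdot)-P(c_J,\cdot)$. The function $\tilde f$ depends on neither $Q$ nor $x$. We have
\[
T_Qf(x)=\int_Qe^{i\Psi(y)}K_Q(x,y)\tilde f(y)\,dy,
\]
and on each $J\subset Q$,
\[
\nabla\Psi(y)=\omega(x,y)+O(1/\ell J)=\omega(x,y)+O(\eta\lambda_Q).
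\]
Split $\tilde f=(\tilde f-\E_{s_1}\tilde f)+(\E_{s_1}-\E_{s_2})\tilde f+\E_{s_2}\tilde f$. On cubes of side $s_1$, the function $e^{i\Psi}K_Q(x,\cdot)$ varies by $O(\eta/|Q|)$. So the first piece contributes $O(\eta\avg f_Q)$. We bound the second piece trivially.

For the third piece, let $Y=\{y\in Q:|\omega(x,y)|\le C\eta\lambda_Q\}$, with $C$ large. On a cube of side $s_2$ that is not contained in $Y$, the polynomial $\Psi$ has oscillation at least $c/\eta$. By \eqref{e:vdc}, these cubes contribute $O(\eta^\epsilon\avg f_Q)$. The others contribute at most $C|Q|^{-1}\int_{Y'}|f|$, where $Y'$ is the union of the cubes of side $s_3$ that meet $Y$. On $Y'$ we have $|\omega(x,\cdot)|\lesssim\eta\lambda_Q$. Hence $|Y'|\lesssim\eta^\epsilon|Q|$, by \eqref{e:omega} and \eqref{e:level}. Also $\int_{Y'}|f|=\int_{Y'}\E_{s_3}|f|$. Thus the first assertion holds with
\[
\tau_Q=\bigl\langle(\E_{s_1}-\E_{s_2})\tilde f\bigr\rangle_Q+\bigl\langle(\E_{s_3}-\E_{\ell Q})|f|\bigr\rangle_Q .
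\]

This is at most a sum of $O(|\log\eta|)$ terms $\avg{\Delta_sf'}_Q$, with $s\le\ell Q$ and $f'\in\{\tilde f,|f|\}$. By H\"older's inequality,
\[
\avg{\Delta_sf'}_Q^p\,w(Q)\le[w]\int_Q|\Delta_sf'|^p(\E_s\sigma)^{1-p}.
\]
Both $\lambda_Q$ and $\ell Q$ grow geometrically along a chain of cubes. So at any point, a given scale $s$ is used by $O(|\log\eta|)$ cubes. Lemma~\ref{l:square} now gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:wtd}]
Normalize $\|f\|_{L^p(w)}=\|g\|_{L^{p'}(\sigma)}=1$, and define flatness with $h=|g|$. Choose an integer $A\simeq S\log(2[w])$ so large that $r'2^{-\delta A/r'}\le1$. By facts (1) and (3), the right sides of \eqref{e:nonflat} and \eqref{e:tail}, and the first term in \eqref{e:reduce}, are all $O([w])$. Grouping the cubes of $\mathcal B$ by the collections $\mathcal C(F)$ shows that they too contribute $O(\Lambda_{1,1}(f,g))$.

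What remains is the sum of $\int_{G_Q}|T_Qf||g|$ over flat $Q\notin\mathcal B$, where $G_Q=\bigcup_{a\le A}E_{Q,a}$. These sets have overlap at most $A$. Apply Lemma~\ref{l:freq} with $\eta$ a small multiple of $A^{-1/\epsilon}$, and then H\"older's inequality:
\begin{align*}
\sum_Q\int_{G_Q}|T_Qf||g|
&\lesssim A\eta^\epsilon\avg{Mf,|g|}+\Bigl(\sum_Q\tau_Q^pw(Q)\Bigr)^{1/p}\Bigl(\sum_Q\int_{G_Q}|g|^{p'}\sigma\Bigr)^{1/p'}\\
&\lesssim S+|\log\eta|\,([w]S)^{1/p}A^{1/p'}
\lesssim[w]^{\frac1p+\frac1{p-1}}\log^2(2[w]).
\end{align*}
This is the first assertion. We have $\frac1p+\frac1{p-1}<1$ exactly when $p>\frac{3+\sqrt5}2$, so \eqref{e:Ap} follows in that range. The adjoint of $T_P$ is an operator of the same kind. Duality therefore gives \eqref{e:Ap} for $p<\frac{1+\sqrt5}2$.
\end{proof}

\end{document}
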